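\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tm}{\times}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bs}{\mathbin{\natural}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Diffp}{\operatorname{Diff}_\partial}
\newcommand{\Homeop}{\operatorname{Homeo}_\partial}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\dax}{\operatorname{dax}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

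\title[Exotic barbell diffeomorphisms]{Exotic barbell diffeomorphisms and self-referential disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinite exotic families of barbell diffeomorphisms, with one cuff allowed to be immersed. On a 4-manifold homotopy equivalent to $S^1\vee S^2\vee S^2$ they are topologically isotopic to the identity, yet they generate a group of smooth mapping classes that surjects onto $\bigoplus_{k\geq1}\Z/2$. They yield infinitely many exotic self-referential disks, exotic 3-balls, and exotic loops of disks and spheres.

The examples come from a general principle. A single blow-up kills the Dax invariant of every self-referential disk. However, for a large class of Stein domains with residually finite fundamental group, the Dax invariant modulo two continues to obstruct \emph{smooth} isotopy of diffeomorphisms after any number of blow-ups.
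\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

We compare the smooth and topological mapping class groups of 4-manifolds on the classes that come from moving arcs, disks and spheres. Let $F$ be a framed neat disk or a framed sphere in a 4-manifold $N$ that can be isotoped into a collar of $\partial N$. Isotopy extension in the two categories gives a diagram with exact rows
\begin{equation}\label{eq:rows}
\begin{tikzcd}[row sep=16pt]
\pi_1\Emb(\nu F,N) \rar[tail]{\delta}\dar
& \pi_0\Diffp(N\sm\nu F)\rar\dar
& \pi_0\Diffp(N)\dar\\
\pi_1\Emb^{\mathrm{top}}(\nu F,N)\rar[tail]{\delta}
& \pi_0\Homeop(N\sm\nu F)\rar
& \pi_0\Homeop(N).
\end{tikzcd}
\end{equation}
Budney and Gabai~\cite{BG} introduced barbell diffeomorphisms to show that the top left group is infinitely generated for the trivial disk in $D^4$. Fern\'andez, Gay, Hartman and Kosanovi\'c~\cite{FGHK} found a further infinite family for the core sphere of $S^2\tm D^2$. They detected it both by the Dax invariant and, following Singh~\cite{Singh}, by the second Hatcher--Wagoner obstruction.

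A main reason for studying such constructions is the search for explicit \emph{exotic} classes, that is, for nontrivial elements in the kernels of the vertical maps. But the invariants just mentioned have all turned out to be topological: see \cite{BG2} for the Budney--Gabai invariant, \cite{GN} for the Hatcher--Wagoner obstructions, and \cite{CK,Cha} for the Dax invariant. We show that barbells nevertheless produce infinite exotic families.

Let $K\subset S^3$ be a topologically slice knot that has a Legendrian representative with Thurston--Bennequin number $tb\geq2$. One example is the sum of two copies of the positive untwisted Whitehead double of the right-handed trefoil. It has Alexander polynomial one, so it is topologically slice~\cite{FQ}, and it has a representative with $tb=3$~\cite{Rud}. Let $X_K$ be $D^4$ with a 2-handle attached along $K$ with framing zero, and let $D\subset X_K$ be the cocore. For any $r\geq1$ put
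\[
P= X_K\,\#\,r\CPb,\qquad M= P\bs (S^1\tm D^3).
\]
In Section~\ref{subsec:barbells} we define a barbell diffeomorphism $\phi_k$ of $M$ for each $k\geq1$. One cuff is an immersed sphere generating $\pi_2X_K$. The other is an unknotted sphere, which the bar links once before going $k$ times around $S^1$.

\begin{mainthm}\label{T:A}
Let $\Phi<\pi_0\Diffp(M)$ be generated by the classes $\phi_k$, $k\geq1$. Then $\Phi$ maps trivially to $\pi_0\Homeop(M)$, and there is an epimorphism
\[
\Phi\longrightarrow\bigoplus_{k\geq1}\Z/2
\]
that sends $\phi_k$ to the $k$-th basis vector.
\end{mainthm}

These classes already act exotically on the simplest submanifolds of $M$. All isotopies in this paper are relative to the boundary.

\begin{mainthm}\label{T:B}\hfill
\begin{itemize}
\item[(i)] The disk $D$ and the self-referential disks $D_k=\phi_k(D)$, $k\geq1$, are topologically isotopic in $M$, and have a common framed locally flat dual sphere. No two of them are smoothly isotopic.
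\item[(ii)] The 3-balls $\Delta=\{pt\}\tm D^3$ and $\phi_k(\Delta)$, $k\geq1$, are topologically isotopic in $M$. No two of them are smoothly isotopic.
\item[(iii)] Let $F$ be the trivial neat disk in $N=P$, or the sphere $S^2\tm\{0\}$ in $N=P\bs(S^2\tm D^2)$. Then the kernel of $\pi_1\Emb(\nu F,N)\to\pi_1\Emb^{\mathrm{top}}(\nu F,N)$ contains a copy of $\Phi$.
\end{itemize}
\end{mainthm}

Self-referential disks are due to Gabai~\cite{Gab}. When there is a dual sphere in the boundary, homotopic disks are classified by the Dax invariant, both smoothly~\cite{KT} and topologically~\cite{CK}. In $M$ the target of that invariant is the zero group. So by (i) there is no smooth classification of this kind for disks whose common dual is only locally flat.

The obstruction behind Theorems~\ref{T:A} and~\ref{T:B} is the Dax invariant \emph{before} blowing up. We say that $(W,D)$ is a \emph{Stein pair} if:
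\begin{itemize}
\item $W$ is obtained from a 1-handlebody by attaching 2-handles along a Legendrian link in its standard contact boundary, each with framing at most the contact framing minus one;
\item $D$ is the cocore of a handle whose framing is at most the contact framing minus two.
\end{itemize}
For $\pi=\pi_1W$ let $\Sigma(\pi)<\Z[\pi\sm1]$ be spanned by the elements $g+g^{-1}$. A homotopy $h$ between neat disks has a Dax count $\dax(h)\in\Z[\pi\sm 1]$, recalled in Section~\ref{subsec:dax}. In $W\#\CPb$ this count can be changed by any element of $\Sigma(\pi)$ without changing the two disks. Smooth isotopies are more constrained.

\begin{mainthm}\label{T:C}
Let $(W,D)$ be a Stein pair with $\pi=\pi_1W$ residually finite. Suppose that $f\in\Diffp(W)$ becomes smoothly isotopic to the identity in $W\#\,r\CPb$ for some $r$. Then there is a homotopy $h$ in $W$ from $D$ to $f(D)$ with $\dax(h)\in2\,\Sigma(\pi)$.
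\end{mainthm}

The gauge-theoretic input is a constraint on smooth families due to Baraglia and Konno~\cite{BK}. The idea of applying it to a family assembled from a hypothetical isotopy also comes from their work~\cite{BK2}. Our contribution is to relate this constraint, on finite covers of $W$, to the Dax invariant.

Exotic diffeomorphisms, including infinitely generated groups of them, go back to Ruberman~\cite{Rub}. For exotic 3-manifolds and exotic families of surfaces obtained by other methods see~\cite{KMT,AR}. Kang, Park and Taniguchi~\cite{KPT} recently found an exotic diffeomorphism of $S^4$. They also showed that their invariant vanishes on the barbell class, of order at most two, whose nontriviality was announced in~\cite{GGH}. Our method says nothing about $S^4$ or $S^1\tm D^3$ themselves, since it needs both $X_K$ and a blow-up. We also do not determine whether the $\phi_k$ have infinite order.

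\subsection*{Outline}
In Section~\ref{sec:classes} we define the $\phi_k$ and show that they are topologically trivial. If $K$ is replaced by the unknot, the light bulb theorem trivializes them smoothly after one blow-up. A topological slice disk transports this isotopy to $M$.

Section~\ref{sec:gauge} proves Theorem~\ref{T:C}. A null-isotopy of $f$ must sweep $D$ across Whitehead products of lifts of the exceptional spheres in order to cancel the Dax count. In a finite cover these lifts become separate blow-ups, and the reflection in one of them commutes with the lift of $f$. This turns the null-isotopy into a loop of diffeomorphisms. The Baraglia--Konno constraint for two different Stein structures then forces each Whitehead product to occur an even number of times.

We deduce Theorems~\ref{T:A} and~\ref{T:B} in Section~\ref{sec:consequences}.

%%%%%%%%%%%%%%%%%%%%%%
\section{The classes}\label{sec:classes}

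\subsection{The setup}\label{subsec:dax}
Manifolds are compact, connected, oriented and smooth. Elements of $\Diffp$ are the identity near the boundary, and we extend them by the identity along codimension zero embeddings without changing notation. If such an embedding is isotopic to a diffeomorphism, for instance if it attaches a cancelling pair of handles, then it induces an isomorphism on $\pi_0\Diffp$.

The 3-ball along which a boundary sum is formed is its \emph{gluing ball}. Let $B=\CPb\sm\operatorname{int}D^4$, with exceptional sphere $E$. We write the $r$-fold blow-up of a manifold $W$ with boundary as
\[
W_r=W\bs B_1\bs\dots\bs B_r,
\]
with each $B_i\cong B$ attached directly to $W$.

Let $h$ be a homotopy, rel boundary, between neat disks in $W$. Base $\pi=\pi_1W$ at a point of their common boundary. Foliating $D^2$ by horizontal arcs turns $h$ into a 2-parameter family of arcs. Generically, finitely many of them have a double point, and $\dax(h)\in\Z[\pi\sm1]$ is the signed sum of the nontrivial double point loops.

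A loop of maps $\ell\colon S^1\tm D^2\to W$, constant on $\partial D^2$, determines a class $u(\ell)\in\pi_3W$. It is represented on $S^3=S^1\tm D^2\cup D^2\tm\partial D^2$ by $\ell$ on the first solid torus, and by the projection to the boundary circle on the second.

Let $\lambda$ be the equivariant intersection form on $\pi_2W$ with the coefficient of $1\in\pi$ deleted. Let $\eta\colon S^3\to S^2$ be the Hopf map.

\begin{thm}[\cite{Gab,KT}]\label{T:dax}\hfill
\begin{itemize}
\item[(a)] The count $\dax(h)$ is additive under concatenation, vanishes on isotopies, is natural under codimension zero embeddings, and is fixed by the involution $g\mapsto g^{-1}$.
\item[(b)] There is a homomorphism $\dax\colon\pi_3W\to\Z[\pi\sm1]$ with $\dax(\ell)=\dax(u(\ell))$ for every loop $\ell$ based at a neat disk. Up to a sign convention, for $a,b\in\pi_2W$,
\[
\dax([a,b])=\lambda(a,b)+\lambda(b,a),\qquad \dax(a\circ\eta)=\lambda(a,a).
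\]
\item[(c)] Suppose that an embedded sphere in $\partial W$ meets the common boundary of two neat disks transversely in one point. If the disks are joined by a homotopy $h$ with $\dax(h)\in\dax(\pi_3W)$, then they are isotopic.
\end{itemize}
\end{thm}

If $W$ is a 2-handlebody, its universal cover is homotopy equivalent to a wedge of 2-spheres. So $\pi_3W$ is generated by the classes in (b), and $\dax(\pi_3W)=0$ whenever $\lambda=0$. In contrast, in any blow-up we have
\begin{equation}\label{eq:blowup-kills}
\dax([E,gE])=\pm(g+g^{-1})\qquad\text{for all } g\in\pi\sm1.
\end{equation}

\subsection{Barbells with an immersed cuff}\label{subsec:barbells}
In this subsection $K$ is any knot and $X=X_K$. All boundary sums with $X$ use a fixed gluing ball that lies in the boundary of the 2-handle and misses $D$. The core of the 2-handle and a null-homotopy of $K$ in the 0-handle form an immersed sphere $x$. It generates $\pi_2X$ and meets $D$ transversely once.

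\begin{defn}\label{D:b}
Let $\alpha$ be a trivial neat arc in the second summand of $X\bs D^4$, with meridian sphere $m$. Its exterior is
\[
Y=(X\bs D^4)\sm\nu\alpha=X\bs(S^2\tm D^2).
\]
Push a finger of $\alpha$ to $x$, sweep it once over $x$, and return. By general position we may take this to be a loop $\alpha_s$ of embedded arcs that meets $D$ at exactly one time $s_0$, where it crosses $D$ transversely. Since $X$ is spin, it lifts to a loop of framed arcs. The end of an ambient isotopy extending this loop restricts to the \emph{barbell map} $b_K\in\Diffp(Y)$.
\end{defn}

For the unknot $U$ we have $X_U=S^2\tm D^2$, and $b_U$ is the barbell map of \cite{BG}, described by twirling as in \cite{FGHK}.

\begin{lem}\label{L:bD}
The disk $b_K(D)$ is isotopic to $D$ tubed to a parallel copy of $m$ along an arc $\tau$. Up to isotopy the choice of $\tau$ does not matter.
\end{lem}
\begin{proof}
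We construct an isotopy of $D$ that stays disjoint from $\alpha_s$. Keep $D$ fixed until just before $s_0$. Near the crossing choose coordinates with $D=\mathbb{R}^2\tm0\tm0$ and $\alpha_s=0\tm\mathbb{R}\tm\{s-s_0\}$, and push a bump of $D$ in the last coordinate ahead of the arc. Just after $s_0$ the result is $D$ tubed to a meridian sphere of $\alpha_s$.

From then on $\alpha_s$ misses the original disk $D$, so its motion extends to an ambient isotopy fixing $D$. This carries along the tube and the meridian. Isotopy extension for the disjoint union of the arc and the disk gives the first claim. The complement of $D\cup\alpha$ is simply connected, and homotopic arcs in a 4-manifold are isotopic, which gives the second.
\end{proof}

We take $\tau$ to run inside the 2-handle, away from its core, and then through the gluing ball. We orient $x$ so that the sphere in the lemma is $m$ rather than $-m$, and choose $b_K$ so that $b_K(D)=D\#_\tau m$.

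Now let $A=S^1\tm D^3$, with $\pi_1A=\langle t\rangle$, and let $Q$ be a small 3-ball in its interior. Choose an arc, the \emph{bar}, that starts at the gluing ball, crosses the interior of $Q$ once, then goes $k$ times around $S^1$, and ends on $\partial Q$. A neighborhood of the bar and $\partial Q$ is a copy of $S^2\tm D^2$. This gives an embedding
\[
\iota_k\colon Y\hookrightarrow X\bs A,
\]
which is the identity on $X$ and sends $m$ to a parallel copy of $\partial Q$.

\begin{defn}
The \emph{barbell diffeomorphism} $\phi_k=\phi_k^K\in\Diffp(X_K\bs A)$ is $\iota_k\, b_K\,\iota_k^{-1}$, extended by the identity. We also regard it as a diffeomorphism of $M=X_K\bs A_r$.
\end{defn}

By Lemma~\ref{L:bD}, the disk $D_k=\phi_k(D)$ is $D$ tubed along the bar to $\partial Q$. This is a self-referential disk, and the next computation is Gabai's~\cite{Gab}. We recall it to make clear that it uses no dual sphere.

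\begin{lem}\label{L:selfref}
There is a homotopy $h_k$ in $X\bs A$ from $D$ to $D_k$ with $\dax(h_k)=\pm(t^k+t^{-k})$.
\end{lem}
\begin{proof}
Starting from $D_k$, shrink $\partial Q$ across $Q$ to the end of the bar, and then retract the tube by an isotopy. The tube meets the interior of $Q$ in one meridian circle, which we take to be the image of a round circle $C\subset D^2$. The double points of the homotopy form a single circle of pairs $(p,p')$. Here $p$ runs once around $C$, while $p'$ stays inside the disk bounded by $C$. So the direction of $p-p'$ has degree $\pm1$, and each of the two horizontal directions is attained algebraically once. They contribute $\pm t^k$ and $\pm t^{-k}$. The signs agree by Theorem~\ref{T:dax}(a).
\end{proof}

\begin{lem}\label{L:null}
The diffeomorphism $\phi_k^K$ becomes isotopic to the identity
\begin{itemize}
\item[(a)] after attaching a 2-handle that cancels the 1-handle of $A$;
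\item[(b)] for $K=U$, after attaching a 3-handle that cancels the 2-handle of $X_U$.
\end{itemize}
\end{lem}
\begin{proof}
(a) In $A\cup h^2=D^4$ the group of the unknot $\partial Q$ is generated by a meridian. Letting the end of the bar travel around that meridian, we can isotope the bar off the interior of $Q$. After this isotopy $\iota_k$ extends over $Y\cup\nu\alpha=X\bs D^4$, by sending $\nu\alpha$ to a thickening of $Q$. On $X\bs D^4$ the map $b_K$ is isotopic to the identity by definition.

(b) We have $X_U\cup h^3=D^4$, and the components of the space of framed neat arcs in $D^4$ are simply connected (see \cite[Section~2.3]{FGHK}). So the loop $\alpha_s$ becomes null-homotopic, and $b_U$ is isotopic to the identity on $Y\cup h^3$.
\end{proof}

\subsection{Topological triviality}

\begin{lem}\label{L:model}
For $r\geq1$ the diffeomorphism $\phi_k^U$ of $X_U\bs A_r$ is smoothly isotopic to the identity.
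\end{lem}
\begin{proof}
The sphere $S^2\tm\{pt\}\subset\partial X_U$ is dual to $\partial D$. By Lemma~\ref{L:selfref}, equation~\eqref{eq:blowup-kills} and Theorem~\ref{T:dax}(c), the disk $D_k$ is isotopic to $D$. The framing of a disk rel boundary is unique up to homotopy. Hence $\phi_k^U$ is isotopic to a diffeomorphism $\psi$ supported in $M_0=(X_U\bs A_r)\sm\nu D$.

Attach the 3-handle of Lemma~\ref{L:null}(b). In the resulting manifold $\phi_k^U$, and therefore $\psi$, is isotopic to the identity. This manifold is $M_0$ with a cancelling pair of handles attached. So $\psi$ is already trivial in $\pi_0\Diffp(M_0)$.
\end{proof}

The \emph{variation} of a homeomorphism $f$ of $Y$ rel boundary is the map $H_2(Y,\partial Y)\to H_2(Y)$ given by $[z]\mapsto[f(z)-z]$. We use the following part of the classification by Orson and Powell.

\begin{thm}[{\cite[Theorem~A]{OP}}]\label{T:OP}
Two homeomorphisms rel boundary of a compact simply connected 4-manifold with connected nonempty boundary are isotopic if they have the same variation.
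\end{thm}

\begin{prop}\label{P:top}
If $K$ is topologically slice and $r\geq1$, then $\phi_k^K$ is topologically isotopic to the identity on $X_K\bs A_r$.
\end{prop}
\begin{proof}
A locally flat slice disk has a product neighborhood that extends the 0-framed neighborhood of $K$~\cite[Section~9.3]{FQ}. Together with the 2-handle it gives a topological embedding $j\colon X_U\hookrightarrow X_K$ that is the identity on the 2-handle. In particular $j$ fixes $D$ and the gluing ball, so it extends by the identity over boundary sums. Write $j_*$ for the resulting extension of homeomorphisms.

We claim that $b_K$ and $j_*b_U$ have the same variation on $Y=X_K\bs(S^2\tm D^2)$. The group $H_2(Y,\partial Y)$ has a basis consisting of $D$ and $D'=\{pt\}\tm D^2$. Any variation $\mathrm{v}$ satisfies
\[
\mathrm{v}(a)\cdot b+a\cdot \mathrm{v}(b)+\mathrm{v}(a)\cdot \mathrm{v}(b)=0,
\]
and the last term vanishes because the intersection form of $Y$ is zero. So $(a,b)\mapsto \mathrm{v}(a)\cdot b$ is a skew form on a lattice of rank two, and $\mathrm{v}$ is determined by $\mathrm{v}(D)\cdot D'$. For both maps $\mathrm{v}(D)=[m]$, by Lemma~\ref{L:bD}. This proves the claim.

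By Theorem~\ref{T:OP} the two maps are topologically isotopic. Implanting the isotopy by $\iota_k$ shows that $\phi_k^K$ is topologically isotopic to $j_*\phi_k^U$. Now apply $j_*$ to the isotopy of Lemma~\ref{L:model}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge-theoretic obstructions}\label{sec:gauge}

\subsection{The work of Baraglia and Konno}
We call $(Z,c)$ a \emph{test pair} if $Z$ is a closed simply connected 4-manifold with $b^+(Z)\equiv3\pmod4$, and $c$ is the first Chern class of a spin$^c$ structure whose Seiberg--Witten moduli space has expected dimension zero and odd count. By the blow-up formula~\cite{FS}, $(Z\#\CPb,c\pm\PD[E])$ is then also a test pair.

\begin{thm}[{\cite[Corollary~1.3]{BK}}]\label{T:BK}
Let $(Z,c)$ be a test pair and $\cZ\to S^2$ a smooth bundle with fiber $Z$. Let $\kappa\in H^2(\cZ)$ be the first Chern class of a spin$^c$ structure on the vertical tangent bundle with $\kappa|_Z=c$, and let $p_1$ be the vertical Pontryagin class. Then the integer
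\[
I(\kappa)=\tfrac1{48}\big\langle\kappa^3-p_1\kappa,[\cZ]\big\rangle
\]
is even.
\end{thm}

The cited result says that the first Chern class of the index bundle of the Dirac operators reduces modulo two to $w_2$ of the bundle $H^+$ of self-dual harmonic forms. Over $S^2$ the bundle $H^+$ is trivial, and the Chern number is $I(\kappa)$ by the families index theorem.

\begin{lem}\label{L:embed}
Every Stein domain $(V,J)$ of real dimension four embeds in some $Z$, for a test pair $(Z,c)$ with $c|_V=c_1(J)$.
\end{lem}
\begin{proof}
By Etnyre, Min and Mukherjee~\cite{EMM}, every closed contact 3-manifold has a simply connected symplectic cap that contains a Gompf nucleus with symplectic regular fiber $T$. Glue such a cap to $V$. The result is simply connected, since $\pi_1\partial V\to\pi_1V$ is onto. It is symplectic, so its $b^+$ is odd.

The symplectic sum~\cite{Gom95} with the elliptic surface $E(n)$ along $T$ is still simply connected, and has $b^+$ larger by $2n$. Choose $n\in\{1,2\}$ so that $b^+\equiv3\pmod4$. The canonical spin$^c$ structure has expected dimension zero, and invariant $\pm1$ by Taubes~\cite{Tau}.
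\end{proof}

\subsection{From null-isotopies to loops of diffeomorphisms}
Let $V$ be a 2-handlebody and $D\subset V$ a neat disk. Consider $V_n=V\bs B_1\bs\dots\bs B_n$ with $n\geq2$. Let
\[
q\colon V_n\to S^2\vee S^2
\]
collapse $V,B_3,\dots,B_n$ to the basepoint and restrict to homotopy equivalences from $B_1$ and $B_2$ to the two spheres.

If $\ell$ is a homotopy in $V_n$, rel boundary, between disks that lie in $V$, then $q\circ\ell$ defines an element of $\pi_3(S^2\vee S^2)$. Let $\Hopf(\ell)\in\Z$ be the coefficient in it of the Whitehead product of the two spheres. Equivalently, up to sign, it is the cup product of the two 2-dimensional generators in the mapping cone. It is additive under concatenation.

The next proposition is the main step.

\begin{prop}\label{P:even}
Suppose that $V$ embeds in $Z_0$ and in $Z_1$, for test pairs $(Z_i,c_i)$ with
\[
c_1|_V-c_0|_V=\pm2\PD[D]\in H^2(V).
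\]
Let $H_s\in\Diffp(V_n)$ be an isotopy from the identity to a diffeomorphism $f$ supported in $V$. Then $a=\Hopf(H|_D)$ is even.
\end{prop}

We begin by turning $H$ into a loop. Isotope complex conjugation on $\CPb$ so that it fixes a ball. This gives $\rho\in\Diffp(B_1)$ acting by $-1$ on $H_2(B_1)$. The class of $\rho^2$ lies in the kernel of $\pi_0\Diffp(B_1)\to\pi_0\operatorname{Diff}(\CPb)$. That kernel is a quotient of the fundamental group of the oriented frame bundle of $\CPb$, which is trivial since $\CPb$ is simply connected and not spin. So $\rho^2$ is isotopic to the identity in $\Diffp(B_1)$.

Every element of $\Diffp(B_1)$ commutes with $f$. Hence $\rho H\rho^{-1}$ is a second path from the identity to $f$, and
\[
\gamma=H\cdot\overline{\rho H\rho^{-1}}
\]
is a loop in $\Diffp(V_n)$. Here the dot is concatenation and the bar is reversal.

\begin{lem}\label{L:gamma}
The loop $\rho\gamma\rho^{-1}$ is homotopic to $\overline\gamma$, and $\Hopf(\gamma|_D)=2a$.
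\end{lem}
\begin{proof}
We have $\rho\gamma\rho^{-1}=\rho H\rho^{-1}\cdot\overline{\rho^2H\rho^{-2}}$. Conjugating $H$ by a path from $\rho^2$ to the identity in $\Diffp(B_1)$ is a homotopy with fixed endpoints. This proves the first claim.

Since $\rho$ fixes $D$, the restriction of $\rho H\rho^{-1}$ to $D$ is $\rho\circ H|_D$. The map $q\circ\rho$ is homotopic rel $V$ to $q$ followed by a map of degree $-1$ on the first sphere. So $\Hopf(\rho\circ H|_D)=-a$.
\end{proof}

Let $\cV=(D^2_+\tm V_n)\cup_\gamma(D^2_-\tm V_n)$ be the bundle over $S^2$ with clutching function $\gamma$. Its boundary is $\partial\cV=S^2\tm\partial V_n$. Its Wang sequence is
\[
H^{i-2}(V_n,\partial V_n)\xrightarrow{\ \omega\ }H^i(\cV,\partial\cV)\to H^i(V_n,\partial V_n)\to H^{i-1}(V_n,\partial V_n),
\]
where $\omega$ is the product with the generator of $H^2(D^2_+,\partial D^2_+)$, extended by zero.

Both $H^0(V_n,\partial V_n)$ and $H^1(V_n,\partial V_n)\cong H_3(V_n)$ vanish. So the Poincar\'e dual $e_l\in H^2(V_n,\partial V_n)$ of the $l$-th exceptional sphere has a unique lift $\hat e_l\in H^2(\cV,\partial\cV)$. Since $e_1e_2=0$, we can choose $y\in H^2(V_n,\partial V_n)$ with
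\begin{equation}\label{eq:y}
\hat e_1\hat e_2=\omega(y).
\end{equation}

\begin{lem}\label{L:y}
We have $\langle y,[D]\rangle=\pm2a$.
\end{lem}
\begin{proof}
Put $T=\cV/\partial\cV$. The image $T_-\subset T$ of $D^2_-\tm V_n$ deformation retracts to $V_n/\partial V_n$. The 4-ball $D^2_+\tm D$ gives a map $(D^4,S^3)\to(T,T_-)$. On $S^3$, after the retraction, it is the defining representative of $u=u(\gamma|_D)\in\pi_3V_n$ followed by the quotient map to $V_n/\partial V_n$. We therefore obtain a map
\[
G\colon C=V_n\cup_uD^4\longrightarrow T.
\]
Since $V_n$ is homotopy equivalent to a 2-complex, $H^4(C)=\Z$. By~\eqref{eq:y} and the description of $\omega$, the class $G^*(\hat e_1\hat e_2)$ takes the value $\pm\langle y,[D]\rangle$ on the 4-cell.

On the other hand, in $H^2(C)=H^2(V_n)$ the classes $G^*\hat e_1$ and $G^*\hat e_2$ are, up to sign, the pullbacks by $q$ of the generators of $H^2(S^2\vee S^2)$. So their product takes the value $\pm\Hopf(\gamma|_D)$ on the 4-cell. This is $\pm2a$ by Lemma~\ref{L:gamma}.
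\end{proof}

\subsection{The index computation}

\begin{lem}\label{L:eight}
Suppose that $V\subset Z$ for a test pair $(Z,c)$, and put $c'=c+e_3+\dots+e_n$. Then
\[
\big\langle c'|_{V_n}\cup y,\,[V_n]\big\rangle\equiv0\pmod 8.
\]
\end{lem}
\begin{proof}
We have $V_n\subset\widehat Z=Z\#\,n\CPb$. Let $\cZ\supset\cV$ be the $\widehat Z$-bundle with clutching function $\gamma$, and extend the classes $\hat e_l$ by zero. Since $\widehat Z$ is simply connected, $H^3(\cZ)=0$ and $H^2(\cZ)\to H^2(\widehat Z)$ is onto. Its kernel is generated by the class $v$ dual to a fiber. In particular, every spin$^c$ structure on the fiber extends over the vertical tangent bundle.

Choose such an extension whose Chern class $\kappa_+$ restricts to $c'+e_1+e_2$. Write $\kappa_+=w+\hat e_1+\hat e_2$, so that $w|_{\widehat Z}=c'$. Twisting by a line bundle gives a second spin$^c$ structure, with Chern class $\kappa_-=w+\hat e_1-\hat e_2$. Both $(\widehat Z,c'+e_1\pm e_2)$ are test pairs. By Theorem~\ref{T:BK} the integer
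\begin{equation}\label{eq:difference}
I(\kappa_+)-I(\kappa_-)=\tfrac14\big\langle w\hat e_1\hat e_2,[\cZ]\big\rangle+\tfrac1{24}\big\langle \xi,[\cZ]\big\rangle
\end{equation}
is even, where $\xi=\hat e_2\,(3w^2+3\hat e_1^2+\hat e_2^2-p_1)$.

We show that $\langle\xi,[\cZ]\rangle=0$. By Lemma~\ref{L:gamma}, conjugating $\gamma$ by $\rho$ has the same effect as reflecting the equator. So there is a fiber-preserving diffeomorphism $R$ of $\cZ$ that covers a reflection of $S^2$, equals $\rho$ on one fiber, and is the product of the reflection with the identity outside $\cV$. It reverses the orientation of $\cZ$ and fixes $p_1$. Uniqueness of the lifts gives
\[
R^*\hat e_1=-\hat e_1,\qquad R^*\hat e_2=\hat e_2.
\]
Since $\rho^*c'=c'$, the class $R^*w-w$ is a multiple of $v$. Moreover $v^2=0$ and $\langle vw\hat e_2,[\cZ]\rangle=c'\cdot e_2=0$. It follows that $R^*\xi=\xi$. As $R$ reverses orientation, $\langle\xi,[\cZ]\rangle=0$.

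Thus \eqref{eq:difference} says that $\langle w\hat e_1\hat e_2,[\cZ]\rangle$ is divisible by eight. By~\eqref{eq:y} this number equals $\langle c'|_{V_n}\cup y,[V_n]\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:even}]
The class $y$ does not depend on the test pair. Subtracting the congruences of Lemma~\ref{L:eight} for $(Z_0,c_0)$ and $(Z_1,c_1)$ gives $2\langle y,[D]\rangle\equiv0\pmod8$. By Lemma~\ref{L:y} this means $4a\equiv0\pmod 8$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{T:C}}
Let $H$ be an isotopy of $W_r$ from the identity to $f$. Let $p\colon W_r\to W$ be a retraction that maps each $B_i$ into its gluing ball. Then
\[
h=p\circ H|_D
\]
is a homotopy in $W$ from $D$ to $f(D)$. Put $u=u(H|_D\cdot\overline h)\in\pi_3W_r$. We have $p_*u=0$. Since $H|_D$ is an isotopy, Theorem~\ref{T:dax} gives $\dax(h)=-\dax(u)$.

The universal cover of $W_r$ is homotopy equivalent to the wedge of the universal cover of $W$ with one 2-sphere for each element of the set
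\[
\mathcal E=\{gE_i: g\in\pi,\ 1\leq i\leq r\}\subset\pi_2W_r.
\]
Since $p_*u=0$, we can write $u$ as a finite sum
\[
u=\sum_{\{e,e'\}}a_{ee'}\,[e,e']+\sum_e a_e\,(e\circ\eta)+\sum_e[e,z_e].
\]
Here $e\neq e'$ range over $\mathcal E$, the coefficients are integers, and $z_e\in\pi_2W$. We have $\lambda(e,z_e)=0$, and also $\lambda(e,e)=0$ because the coefficient of $1$ is deleted. So by Theorem~\ref{T:dax}(b) only the first sum contributes to $\dax(u)$, and each $\dax([e,e'])$ lies in $\Sigma(\pi)$. It remains to prove that each $a_{ee'}$ is even.

Fix $e\neq e'$. By residual finiteness there is a normal subgroup of finite index in $\pi$ modulo which $e$, $e'$ and the finitely many other elements of $\mathcal E$ occurring in $u$ remain distinct. Let $V\to W$ be the corresponding cover, and $\widetilde D\subset V$ the lift of $D$ at the basepoint. The corresponding cover of $W_r$ is a blow-up $V_n$. Number its summands so that $e$ and $e'$ lie over $B_1$ and $B_2$.

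Lift $H$ to an isotopy $\widetilde H$ of $V_n$ starting at the identity. It is the identity near $\partial V_n$. On each summand $B_l$ the map $\widetilde H_1$ covers the identity and has fixed points. Hence $\widetilde H_1$ is supported in $V$. The map $q$ collapses the lift of $h$ and kills $\pi_2V$. It also kills all elements of $\mathcal E$ occurring in $u$ other than $e$ and $e'$. Therefore
\[
\Hopf(\widetilde H|_{\widetilde D})=\pm a_{ee'}.
\]

The Stein structure on the 1-handlebody of $W$ and the Legendrian attaching link both lift to $V$. Add zigzags to the lifted link until every handle has framing exactly one less than the contact framing. By Eliashberg~\cite{Eli} this gives a Stein structure $J_0$ on $V$. The handle with cocore $\widetilde D$ receives at least one zigzag. Reversing the sign of that single zigzag gives a second Stein structure $J_1$.

The first Chern class of such a structure is represented by the cellular cocycle that assigns to each 2-handle its rotation number~\cite{Gom98}. Hence $c_1(J_1)-c_1(J_0)=\pm2\PD[\widetilde D]$. Lemma~\ref{L:embed} now provides the two test pairs required in Proposition~\ref{P:even}, and so $a_{ee'}$ is even. \qed

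%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}\label{sec:consequences}

We return to a topologically slice knot $K$ with a Legendrian representative of $tb\geq2$. Write $X=X_K$ and $W=X\bs A$, so that $M=W_r=X\bs A_r$. The group $\Sigma=\Sigma(\langle t\rangle)$ is free abelian on the elements $t^k+t^{-k}$, $k\geq1$.

\subsection{Completing the proof of Theorem~\ref{T:A}}
Topological triviality is Proposition~\ref{P:top}.

Let $\Phi_W<\pi_0\Diffp(W)$ be generated by the $\phi_k$. Each $\phi\in\Phi_W$ preserves the homotopy class of $D$, by Lemma~\ref{L:selfref}. It acts trivially on $\pi_1W$, since $\pi_1\partial W\to\pi_1W$ is onto. The module $\pi_2W$ is generated by $x$, which lies in the simply connected summand $X$ and has square zero. So $\lambda=0$ and $\dax(\pi_3W)=0$.

Therefore $d(\phi)=\dax(h)$ does not depend on the homotopy $h$ in $W$ from $D$ to $\phi(D)$. By Theorem~\ref{T:dax}(a) and Lemma~\ref{L:selfref} this defines a homomorphism
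\[
d\colon\Phi_W\to\Sigma,\qquad d(\phi_k)=\pm(t^k+t^{-k}).
\]
Since $0\leq tb-2$, the pair $(W,D)$ is a Stein pair. Theorem~\ref{T:C} says that $d$ maps the kernel of $\Phi_W\to\Phi$ into $2\Sigma$. So $d$ descends to the required epimorphism $\Phi\to\Sigma/2\Sigma$. \qed

\subsection{Completing the proof of Theorem~\ref{T:B}}
The topological isotopies in (i) and (ii) come from Theorem~\ref{T:A}. For the smooth statements, fix $\phi\in\Phi_W$ with $d(\phi)\notin2\Sigma$. It suffices to show that $\phi$ changes the smooth isotopy classes of $D$ and of $\Delta$ in $M$, and then take $\phi=\phi_k$ or $\phi=\phi_l^{-1}\phi_k$ with $k\neq l$.

\smallskip
(i) The core of the 2-handle and a slice disk for $K$ form a framed locally flat sphere. By the choice of $\tau$ it meets $D$ and each $D_k$ transversely in one point.

Suppose that $\phi(D)$ is isotopic to $D$ in $M$. Then $\phi$ is isotopic in $M$ to a diffeomorphism $\psi$ supported in $M\sm\nu D\cong D^4\bs A_r$. We may take $\psi$ to be supported in $A_r$.

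To get rid of $\psi$ we use a second copy of $X$. Form
\[
W'=(X\bs D^4\bs X)\bs A,
\]
with $A$ attached to the middle 4-ball. The two submanifolds $X\bs D^4\cong X$ give two embeddings $i,i'\colon M\hookrightarrow W'_r$. Both are the identity on $A_r$ and carry $W$ into $W'$. So $i_*\phi$ and $i'_*\phi$ are both isotopic to $\psi$ in $W'_r$, and
\[
f=i_*\phi\circ(i'_*\phi)^{-1}\in\Diffp(W')
\]
becomes isotopic to the identity in $W'_r$.

The map $i'_*\phi$ fixes $i(D)$, so $f(i(D))=i(\phi(D))$. Again $(W',i(D))$ is a Stein pair with $\pi_1W'=\langle t\rangle$ and $\dax(\pi_3W')=0$. Theorem~\ref{T:C} gives $d(\phi)\in2\Sigma$, a contradiction.

\smallskip
(ii) Suppose that $\phi(\Delta)$ is isotopic to $\Delta$. By Cerf's theorem that $\Diffp(D^3)$ is connected~\cite{Cerf}, we may assume that the isotopy respects parametrizations. So $\phi$ is isotopic to a diffeomorphism $\psi$ supported in $M\sm\nu\Delta$.

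Let $M^+$ be $M$ with a 2-handle cancelling the 1-handle. By Lemma~\ref{L:null}(a) the class of $\phi$, and hence of $\psi$, is trivial in $M^+$. But $M^+$ is $M\sm\nu\Delta$ with a cancelling pair of handles attached. So $\psi$ is trivial in $M\sm\nu\Delta$, and $\phi$ is trivial in $M$. This contradicts Theorem~\ref{T:A}.

\smallskip
(iii) The rows of~\eqref{eq:rows} come from the restriction fibrations. In the topological case we use simplicial sets of locally flat embeddings and isotopy extension~\cite{EK}. The restriction maps from $\Diffp(N)$ and $\Homeop(N)$ are null-homotopic, because $\nu F$ can be moved into a collar. So both maps $\delta$ are injective; compare \cite[Section~2]{FGHK}.

For the disk we have $N\sm\nu F=M$ and $N=M^+$. For the sphere we have $N\sm\nu F=P\bs(S^1\tm S^2\tm I)$. A hemisphere $D^2\subset S^2$ then gives an embedding
\[
M=P\bs(S^1\tm D^2\tm I)\hookrightarrow N\sm\nu F,
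\]
which extends to $M^+\hookrightarrow N$. It is injective on $\pi_0\Diffp$, because it becomes isotopic to a diffeomorphism once $\partial\nu F$ is filled with $S^1\tm D^3$.

In both cases $\Phi$ therefore embeds in $\pi_0\Diffp(N\sm\nu F)$, and maps trivially to $\pi_0\Diffp(N)$ by Lemma~\ref{L:null}(a). So $\delta^{-1}(\Phi)\cong\Phi$. This subgroup maps trivially to $\pi_1\Emb^{\mathrm{top}}(\nu F,N)$, since $\Phi$ is topologically trivial and the lower map $\delta$ is injective. \qed

\begin{rem}
The two hypotheses on $K$ play separate roles. Topological sliceness is used only in Proposition~\ref{P:top} and for the locally flat dual. The smooth statements hold for every knot with $tb\geq2$. If $K$ is smoothly slice, then the embedding $j$ is smooth, and Lemma~\ref{L:model} shows that all the disks $D_k$ are smoothly isotopic to $D$ in $M$.
\end{rem}

\end{document}
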